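# Breakdown time and exact weakening of a damaged material

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model of Gabrielli, Cafiero and Caldarelli for cracks in thin drying layers, in which the weakest bond of an $L\times L$ lattice breaks and damages its neighbours. Its existing theory rests on a mean field equation with a fitted input. We give a rigorous theory, based on an exact mapping onto bootstrap percolation with random thresholds. We prove that the spanning time is of order $L^2$, and that the largest threshold broken before spanning converges to a constant $p_c$. The size of the cracks diverges at the sharply defined time $2\rho_cL^2$, where $\rho_c$ is the density of broken bonds at $p_c$. Up to that time the histogram of thresholds converges, above a gap, to a polynomial of degree six in $\ln x$. This gives an exact formula for the mean weakening, which differs from the mean field one. The spanning time is itself asymptotic to $2\rho_cL^2$ if boundary conditions have no effect at $p_c$. We prove this last property for mild damage, and leave it open for the original damage rule.

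---

When a layer of mud or paint is very thin, its drying cracks form branched fractal patterns instead of polygons [1]. Gabrielli, Cafiero and Caldarelli [2] described this regime by an extremal lattice model with local damage. Using the Run Time Statistics (RTS) [3], they argued that the time $t_{sp}$ needed to split a sample of side $L$ scales as $L^2$. They also found a gap in the histogram of thresholds and a recursion for the mean threshold. Three assumptions enter their argument. Averages over histories are factorized, the mean number $n_t$ of bonds damaged at step $t$ is fitted to simulations, and the histogram at the spanning time is supposed independent of $L$. The extended study [4] relies on the same assumptions, and we know of no rigorous result on the model.

In this letter we prove the $L^2$ law without these assumptions, show that breakdown occurs at a sharp critical level, and replace the RTS formulas by exact ones. The starting point is a mapping onto bootstrap percolation [5]. It uses two ideas from the hysteresis of the random field Ising model [6]: the order of relaxation is irrelevant, and a spin can be held fixed while the others relax.

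The main difficulty is that avalanches may create correlations of unknown range. Uniqueness of the infinite cluster has recently been proved for monotone automata of this kind [7], but general crossing criteria such as that of Ref. [8] require a decay of correlations which is not available here. We avoid this requirement by working with the internally spanned sets of Aizenman and Lebowitz [9], which are local objects. To these we apply the strategy of Bollobás and Riordan [10], namely a sharp threshold on a torus followed by coarse graining.

The model lives on the cylinder $(\mathbb Z/L\mathbb Z)\times\{0,\dots,L\}$, which has $N=2L^2+L$ bonds. Two bonds are neighbours if they share a site, so a bulk bond has six neighbours. When $k$ of its neighbours are broken, the bond $e$ has threshold

$$X_{e,k}=U_e\,W_{e,1}\cdots W_{e,k},\qquad k=0,\dots,6. \tag{1}$$

All factors are independent, and $U_e$ is uniform on $(0,1)$. The *original rule* of Ref. [2] has the $W$'s uniform on $(0,1)$ as well. More generally, we allow any common law on $(0,1]$ whose support contains $1$.

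At each step the surviving bond with the lowest threshold breaks. A *crack* is a connected component of broken bonds, and $t_{sp}$ is the first time at which a crack joins the two rims. We let the dynamics continue after $t_{sp}$, and we call $G_t$ the largest threshold broken in the first $t$ steps. Diameters are measured in the maximum norm. The symbol $o(1)$ denotes a quantity tending to zero in probability as $L\to\infty$. The constants $c,C,\gamma>0$ may depend on the law of $W$ and on the levels $p$ involved, but not on lengths.

Let us fix a *level* $p\in(0,1)$. We define $r_e$ as the least $k$ with $X_{e,k}\le p$, and set $r_e=7$ if there is none. The $r_e$ are independent, and

$$P(r_e>k)=Q_k(p):=P(X_{e,k}>p)>0,\qquad k=0,\dots,6 .$$

For the original rule $-\ln X_{e,k}$ is a sum of $k+1$ unit exponential variables, so that

$$Q_k(p)=\int_p^1\frac{(\ln 1/x)^k}{k!}\,dx=1-p\sum_{j=0}^k\frac{\lambda^j}{j!},\qquad \lambda=\ln\frac1p. \tag{2}$$

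We call a finite set of bonds *self-breaking* if it can be listed so that each bond $e$ is preceded by at least $r_e$ of its neighbours. Finite unions and connected components of such sets are again self-breaking. A connected self-breaking set will be called a *droplet*. Let $B_L(p)$ be the union of all droplets of the cylinder, and $B(p)$ the same union on $\mathbb Z^2$.

Now let $T(p)$ be the first time at which no surviving threshold is $\le p$. Then

$$\{\text{bonds broken at time }T(p)\}=B_L(p),\qquad G_t\le p\iff t\le T(p). \tag{3}$$

Indeed, up to $T(p)$ every bond breaks with threshold $\le p$, so the broken set is self-breaking. Conversely, suppose that some droplet is not entirely broken at time $T(p)$. The first survivor $e$ in its list has at least $r_e$ broken neighbours. Its threshold is therefore $\le p$, which is a contradiction.

Let $K_e$ be the number of neighbours of $e$ covered by droplets that avoid $e$. This number is independent of the variables $X_{e,k}$. If $K_e\ge r_e$, then $e$ can be appended to those droplets. If $e$ lies in a droplet, the bonds listed before it show that $K_e\ge r_e$. Thus $e$ survives exactly when $K_e<r_e$, and in that case it has $K_e$ broken neighbours. For $x\ge p$ we obtain

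$$e\text{ survives at time }T(p)\text{ with threshold}>x\iff X_{e,K_e}>x. \tag{4}$$

On the infinite lattice we put $w_k(p)=P(K_e=k)$ and $\rho(p)=P(e\in B(p))$. The same argument gives

$$1-\rho(p)=\sum_{k=0}^6w_k(p)\,Q_k(p). \tag{5}$$

We define $p_c$ as the infimum of the levels at which $B(p)$ has an infinite crack with positive probability, and we set $\rho_c=\rho(p_c)$. Independent bond percolation on $\mathbb Z^2$ has an infinite cluster if and only if its density exceeds $1/2$ [11]. Since $B(p)$ lies between the sets $\{r_e=0\}$ and $\{r_e\le6\}$, we have $0<p_c\le1/2$. Moreover, an infinite cluster of $\{r_e\le1\}$ almost surely contains a bond with $r_e=0$, and so lies in $B(p)$. For the original rule, Eq. (2) then gives $0.0012\le p_c\le0.19$.

We also need to compare two levels $p<p'<1$. Put $\varepsilon=(p'-p)/(1-p)$. With $Z=W_{e,1}\cdots W_{e,k}\le1$, the quantity $Q_k(p)$ is the mean of $(Z-p)_+/Z$. Since $(Z-p')_+\le(1-\varepsilon)(Z-p)_+$, we get

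$$Q_k(p')\le(1-\varepsilon)\,Q_k(p). \tag{6}$$

In law, raising the level from $p$ to $p'$ thus does at least as much damage as resetting each $r_e$ to $0$ independently with probability $\varepsilon$. In particular $1-\rho(p')\le(1-\varepsilon)(1-\rho(p))$. As $\rho\le1-Q_6<1$, the function $\rho$ is strictly increasing.

We shall use four further known results. An event is called increasing if it is favoured by lowering the $r_e$.

(i) Increasing events are positively correlated (Harris [11]). Hence, if a union of $j$ increasing events of equal probability fails with probability $\eta$, each of them fails with probability at most $\eta^{1/j}$.

(ii) For an event of probability $a$ that depends on $M$ independent, identically distributed variables, some variable has influence at least $c_0a(1-a)(\ln M)/M$ [12]. Here $c_0\in(0,1]$ is an absolute constant. The influence of a variable is the probability that the other $M-1$ leave the event undecided.

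(iii) There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property [13]. Take any $m\ge1$ and any positively associated bond percolation on $\mathbb Z^2$ invariant under the lattice symmetries. If a $20m\times2m$ rectangle is crossed in the short direction with probability $q$, it is crossed in the long direction with probability at least $\psi(q)$.

(iv) For every range of dependence and every $\pi<1$ there is $\pi'<1$ such that any site process on $\mathbb Z^2$ with that range and with marginals at least $\pi'$ dominates independent site percolation of density $\pi$ [14].

Let $\Lambda_\ell=[-\ell,\ell]^2$. We denote by $A_\ell$ the event that some droplet with diameter in $[\ell,2\ell)$ has a site in $\Lambda_\ell$, and by $u_\ell(p)$ its probability. This event is increasing and depends only on the bonds of $\Lambda_{3\ell}$. The central step is the following statement.

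*For $p<p'<1$ there are $\gamma\in(0,1]$ and $\ell_0$ with this property. If $u_\ell(p)\ge\ell^{-\gamma}$ for a single $\ell\ge\ell_0$, then $B(p')$ has an infinite crack, and $B_L(p')$ spans the cylinder with probability at least $1-e^{-c\sqrt L}$ for large $L$.*

To prove it, take $\gamma=c_0Q_6(p)\varepsilon$ and consider the torus of side $8\ell$, which has $M=128\ell^2$ bonds. Let $A$ be the union of all translates of $A_\ell$ on the torus. It is already the union of the $16$ translates by multiples of $2\ell$, because the corresponding boxes cover the torus. Translations and quarter turns preserve $A$ and act transitively on bonds, so all bonds have the same influence $I$.

Let $a(\sigma)$ be the probability of $A$ when, starting from level $p$, each $r_e$ is reset to $0$ with probability $\sigma$. Differentiating the product measure gives

$$
\begin{aligned}
a'(\sigma)&=\frac1{1-\sigma}\sum_eP_\sigma(A\text{ fails, but holds once }r_e\text{ is set to }0)\\
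&\ge Q_6(p)\,M I\;\ge\; c_0\,Q_6(p)\,a(1-a)\ln M .
\end{aligned}\tag{7}
$$

The first inequality holds because $r_e=7$ has probability $(1-\sigma)Q_6(p)$, independently of the other bonds. The second one is (ii). Between $\sigma=0$ and $\sigma=\varepsilon$ the ratio $a/(1-a)$ therefore grows by a factor of at least $\ell^{2\gamma}$. Since $a(0)\ge\ell^{-\gamma}$, we find $1-a(\varepsilon)\le\ell^{-\gamma}$. By Eq. (6) and (i), it follows that $1-u_\ell(p')\le\ell^{-\gamma/16}$.

Next, let $\omega$ be the union of the droplets of $\mathbb Z^2$ with diameter less than $2\ell$, at level $p'$. This bond percolation is invariant, positively associated and of finite range. Put $m=\lfloor\ell/3\rfloor$ and assume $\ell\ge18$, so that $3\ell\le10m$ and $2\ell\le7m$.

On $A_\ell$, the set $\omega$ contains a path in $\Lambda_{10m}$ whose ends differ by at least $3m$ in one coordinate. Such a path crosses, in the short direction, one of the rectangles $[(j-1)m,(j+1)m]\times[-10m,10m]$ with $|j|\le9$, or one of their images under a quarter turn. There are $38$ of these rectangles. By (i) and (iii), $\omega$ crosses a $20m\times2m$ rectangle lengthwise with probability at least $\psi(1-\ell^{-\gamma/608})$. This tends to $1$ as $\ell\to\infty$.

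We call a site $z\in m\mathbb Z^2$ *good* if $\omega$ crosses lengthwise both the horizontal and the vertical rectangle of this shape centred at $z$. The crossings of adjacent good sites are connected to each other. Goodness depends only on the bonds of $z+\Lambda_{17m}$, so its range on the coarse lattice does not depend on $\ell$. By (iv), a large enough $\ell_0$ makes the good sites dominate independent percolation of any prescribed density $\pi<1$. In particular $B(p')$ has an infinite crack.

For the cylinder, we take $\lfloor\sqrt L\rfloor$ disjoint vertical strips of width about $\sqrt L$. In each strip, the coarse sites $z$ for which $z+\Lambda_{17m}$ lies inside the strip form a rectangle. Let $z_\pm$ be the middle sites of its top and bottom rows.

A chain of $j$ bad sites (with diagonal steps allowed) that separates $z_+$ from $z_-$ either has $j\ge c\sqrt L$, or passes within $j$ coarse steps of one of them. For $\pi$ close to $1$ and large $L$, the Peierls sum over such chains is below $1/2$. Thus $z_+$ and $z_-$ are joined by good sites with probability at least $1/2$.

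We require in addition that $r_e=0$ for all bonds of the strip within distance $18m$ of $z_\pm$. This joins the crack to both rims. By (i), each strip succeeds with a probability bounded below uniformly in $L$. The strips are independent, and the statement is proved.

Consider first a level $p<p_c$. Choosing $p'\in(p,p_c)$, we see that the hypothesis of the statement must fail for every $\ell\ge\ell_0$. Hence

$$u_\ell(p)\le C\ell^{-\gamma}\qquad(p<p_c), \tag{8}$$

and the same constants serve for all lower levels.

Every droplet of diameter at least $\ell$ contains one with diameter in $[\ell,2\ell)$, by the argument of Ref. [9]. Add its bonds in the listed order, and stop when some component first reaches diameter $\ell$. The last bond joins at most two components of diameter at most $\ell-1$, so the new component has diameter at most $2\ell-1$. For $\ell\le L/8$ such a droplet on the cylinder is a copy of a planar one. Covering the cylinder by boxes, we obtain

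$$P\big(B_L(p)\text{ has a crack of diameter}\ge\ell\big)\le C(L/\ell)^2\ell^{-\gamma}. \tag{9}$$

Summing Eq. (8) over the scales $R,2R,4R,\dots$ gives

$$P(e\text{ lies in a droplet of diameter}\ge R)\le CR^{-\gamma}. \tag{10}$$

This also holds on the cylinder for $R\le L/8$, where Eq. (9) takes care of the scales above $L/8$.

Consider now a level $p>p_c$, and choose $p''\in(p_c,p)$. With positive probability the origin lies in an infinite crack of $B(p'')$. Every finite connected part of this crack is contained in a droplet. So droplets of arbitrarily large diameter pass through the origin, and $A_{2^j}$ occurs for infinitely many $j$.

By the Borel–Cantelli lemma, $\sum_ju_{2^j}(p'')=\infty$. For any $\gamma>0$ we therefore have $u_\ell(p'')\ge\ell^{-\gamma}$ for infinitely many $\ell$. Applying the statement to the pair $p''<p$, we find for large $L$

$$P\big(B_L(p)\text{ spans}\big)\ge1-e^{-c\sqrt L}\qquad(p>p_c). \tag{11}$$

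We can now establish three results.

Firstly, *the histogram has a deterministic limit at all times up to $\rho_cN$.* Let $H_t(x)$ be the number of survivors with threshold above $x$ at time $t$, divided by $N$. For each $s\in[0,\rho_c]$ there is a unique $p=p(s)\le p_c$ with $\rho(p)=s$, and

$$H_{\lfloor sN\rfloor}(x)=\sum_{k=0}^6w_k(p)\,Q_k(\max\{x,p\})+o(1). \tag{12}$$

To see this, define $\rho^R$ and $K^R_e$ like $\rho$ and $K_e$, but using only droplets of diameter less than $R$. The functions $\rho^R(p)$ and $P(K_e^R\ge k)$ involve finitely many bonds, so they are continuous and nondecreasing in $p$. As $R\to\infty$ they increase to $\rho(p)$ and $P(K_e\ge k)$. By Eq. (10) the convergence is uniform on $[0,p]$ for every $p<p_c$. At $p_c$ the limits are continuous from the left, being increasing limits of continuous nondecreasing functions. Thus $\rho$ and the $w_k$ are continuous on $[0,p_c]$, and $p(s)$ is well defined.

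For $p<p_c$, replace $K_e$ by $K_e^R$ in Eq. (4). By Eq. (10), this changes $H_{T(p)}(x)$ by at most $CR^{-\gamma}$ in mean. What remains is an average of bounded variables with a finite range of dependence, and its variance tends to zero. Letting $L\to\infty$ and then $R\to\infty$, we obtain Eq. (12) with $T(p)$ in place of $\lfloor sN\rfloor$.

The choice $x=p$ and Eq. (5) now give $T(p)/N=\rho(p)+o(1)$. One step changes at most seven bonds, so $|H_t-H_{t'}|\le7|t-t'|/N$. This proves Eq. (12) for $s<\rho_c$, and by continuity for $s=\rho_c$.

For the original rule, the limiting normalized histogram vanishes below $p(s)$. Above this gap it is

$$\phi_s(x)=\frac1{1-s}\sum_{k=0}^6w_k(p(s))\,\frac{(\ln1/x)^k}{k!}. \tag{13}$$

This formula shows what the mean field approximation does. Above the gap and for large $N$, the RTS equation of Ref. [2] for $h=(1-s)\phi$ reads

$$\partial_\mu h(x)=-h(x)+\int_x^1\frac{h(y)}{y}\,dy,\qquad d\mu=\frac{n_t\,dt}{N-t}.$$

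Its solution has the form (13), but with the Poisson weights $e^{-\mu}\mu^k/k!$ and a sum over all $k\ge0$. The true weights vanish for $k>6$.

Secondly, *breakdown occurs at a sharp level, after a time of order $L^2$.* By Eq. (3), $G_{t_{sp}}\le p$ exactly when $B_L(p)$ spans. Equation (9) with $\ell=\lfloor L/8\rfloor$ and Eq. (11) then give, for every $\eta>0$,

$$P\big(|G_{t_{sp}}-p_c|>\eta\big)\le CL^{-\gamma}, \tag{14}$$

with constants that depend on $\eta$.

To pass from levels to times, let $\rho_R^+(p)$ be the probability that $e$ breaks at level $p$ when all bonds outside a box of radius $R$ around it are broken in advance. This probability decreases with $R$. We set

$$\delta_c=\lim_{R\to\infty}\rho_R^+(p_c)-\rho_c\ \ge 0,$$

which measures the effect at $p_c$ of a distant broken boundary. We claim that

$$2\rho_c-o(1)\;\le\;\frac{t_{sp}}{L^2}\;\le\;2(\rho_c+\delta_c)+o(1). \tag{15}$$

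For $p<p_c$ we have $t_{sp}>T(p)=(\rho(p)+o(1))N$ with probability tending to one. Letting $p\uparrow p_c$ gives the lower bound. For $p>p_c$ we have in the same way $t_{sp}\le T(p)$. Breaking the outside of a box can only help $e$ to break, so the law of large numbers for local variables gives $T(p)/N\le\rho_R^+(p)+o(1)$. Since $\rho_R^+$ is continuous, we may let $p\downarrow p_c$ and then $R\to\infty$. This proves Eq. (15).

Both constants are nontrivial, because $\rho_c\ge p_c>0$ and $\rho_c+\delta_c\le1-Q_6(p_c)<1$. For the original rule they lie between $0.001$ and $0.999$.

Whatever the value of $\delta_c$, *the size of the cracks diverges exactly at the time $\rho_cN$.* Let $F_R(t)$ be the fraction of bonds that lie in cracks of diameter at least $R$ at time $t$. It is nondecreasing in $t$.

For $s<\rho_c$, the time $sN$ precedes $T(p)$ for some $p<p_c$, with probability tending to one. By Eq. (10) the mean of $F_R(sN)$ is then at most $CR^{-\gamma}+o(1)$. By Eq. (9), with probability tending to one no crack has diameter above $L^{1-\gamma/4}$.

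For $s>\rho_c$, on the contrary, there is $\eta>0$ such that $F_R(sN)\ge\eta-o(1)$ for every fixed $R$. To prove this, note that up to time $T(p)$ all cracks are droplets. Therefore

$$F_R(t)\ge t/N-\rho^R(p)-o(1)\qquad\text{for }t\le T(p).$$

Counting small droplets also shows that $T(p)/N\ge\rho(p)-o(1)$ at every level. There are two cases.

Suppose that $\rho(p)\ge s$ for all $p>p_c$. We apply the bound at time $s'N$, with $s'=(s+\rho_c)/2$, and let $p\downarrow p_c$. Since $\rho^R(p)\to\rho^R(p_c)\le\rho_c$, we can take $\eta=s'-\rho_c$.

Otherwise, fix $p>p_c$ with $\rho(p)<s$. If $sN\le T(p)$, the bound gives $F_R(sN)\ge s-\rho(p)-o(1)$. If $sN>T(p)$, then $F_R(sN)\ge F_R(T(p))\ge\theta-o(1)$, where $\theta>0$ is the probability that a bond lies in an infinite crack of $B(p)$. The last inequality again follows by counting local events, since such a bond lies in a finite droplet of diameter at least $R$. We take $\eta=\min\{s-\rho(p),\theta\}$.

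When $\delta_c=0$, Eq. (15) becomes $t_{sp}/L^2\to2\rho_c$. The histogram at the spanning time then converges to (12) with $p=p_c$, which is the independence of $L$ assumed in Ref. [2].

*This is the case whenever $E[1/W]^6\le2$*, for example when $W$ is uniform on $[4/5,1]$. Indeed, suppose that a bond breaks with the broken boundary but is not in $B(p_c)$. It has $1\le r_e\le6$, and one of its previously broken neighbours is either outside the box or again not in $B(p_c)$. Iterating, we find a path of bonds with $1\le r_e\le6$ that reaches the boundary of the box. These bonds are independent, with density

$$P(X_{e,6}\le p_c)-p_c\le p_c\big(E[1/W]^6-1\big)\le\tfrac12 .$$

They do not percolate [11], so $\delta_c=0$.

Thirdly, *we obtain the exact mean weakening for the original rule.* The sum of the surviving thresholds is $N\int_0^1H_t(x)\,dx$. We use Eq. (12) and substitute $y=x^2$ in $\int_p^1x(\ln1/x)^k\,dx$. For $s\le\rho_c$, the mean threshold at time $sN$ then converges in probability to

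$$\langle x\rangle(s)=\frac1{1-s}\sum_{k=0}^6\frac{w_k(p)\,Q_k(p^2)}{2^{k+1}},\qquad p=p(s). \tag{16}$$

No fitted quantity appears. The weights are limits of finite-volume probabilities, with the error bound (10) for $p<p_c$.

At early times they can be computed directly. By Eq. (2), the values $r_e=0$ and $r_e=1$ have probabilities $p$ and $p\lambda$, while $P(r_e\le6)=O(p\lambda^6)$. Outside an event of probability $O(p^3\lambda^{18})$, at most two bonds within distance $3$ of $e$ have $r\le6$. The relevant droplets are then single bonds with $r=0$, and adjacent pairs with values $(0,0)$ or $(0,1)$.

Each neighbour of $e$ has five other neighbours, and the neighbours of $e$ form six adjacent pairs. Up to errors $O(p^2)$, we find

$$s=p+6p^2\lambda,\qquad E[K_e]=6p+30p^2\lambda,\qquad w_2=12p^2\lambda,\qquad w_k=0\quad(k\ge3).$$

To the same accuracy,

$$\sum_k2^{-k}w_k=1-\tfrac12E[K_e]+\tfrac14w_2=1-3s+6s^2\lambda,$$

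and the factors $Q_k(p^2)$ in Eq. (16) may be replaced by $1$. Therefore

$$\langle x\rangle(s)=\frac12-s+3s^2\ln\frac1s+O(s^2). \tag{17}$$

The recursion of Ref. [2], with its smooth fit for $n_t$, reproduces the first two terms and misses the third. The logarithm comes from bonds that break because a neighbour has just broken, an event which is more likely than a spontaneous break by the factor $\lambda$.

In conclusion, for the original model we have proved the $L^2$ law, the convergence of the breakdown level, and the existence of a sharp time $2\rho_cL^2$ at which the crack size diverges. We have also obtained exact forms for the histogram and for the mean weakening up to that time.

One step is missing. We have not shown that $\delta_c=0$ for the original rule, so in that case the convergence of $t_{sp}/L^2$ to a single constant remains open. By Eqs. (14) and (15), it can fail only if a finite fraction of all bonds breaks while $G_t$ stays arbitrarily close to $p_c$. We have not evaluated $p_c$ and $\rho_c$ in closed form, and our method does not determine the fractal dimension of the spanning crack.

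---

[1] A. Groisman and E. Kaplan, *Europhys. Lett.* **25**, 415 (1994).

[2] A. Gabrielli, R. Cafiero and G. Caldarelli, *Europhys. Lett.* **45**, 13 (1999); arXiv:cond-mat/9901107.

[3] M. Marsili, *J. Stat. Phys.* **77**, 773 (1994).

[4] R. Cafiero, G. Caldarelli and A. Gabrielli, *J. Phys. A* **33**, 8013 (2000); arXiv:cond-mat/0004281.

[5] J. Chalupa, P. L. Leath and G. R. Reich, *J. Phys. C* **12**, L31 (1979).

[6] J. P. Sethna *et al.*, *Phys. Rev. Lett.* **70**, 3347 (1993); D. Dhar, P. Shukla and J. P. Sethna, *J. Phys. A* **30**, 5259 (1997).

[7] C. Panagiotis and A. Stauffer, arXiv:2603.29420 (2026).

[8] R. Baldasso, arXiv:2607.13308 (2026).

[9] M. Aizenman and J. L. Lebowitz, *J. Phys. A* **21**, 3801 (1988).

[10] B. Bollobás and O. Riordan, *Probab. Theory Relat. Fields* **136**, 417 (2006).

[11] T. E. Harris, *Proc. Cambridge Philos. Soc.* **56**, 13 (1960); H. Kesten, *Commun. Math. Phys.* **74**, 41 (1980).

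[12] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, *Israel J. Math.* **77**, 55 (1992), Theorem 1.

[13] L. Köhler-Schindler and V. Tassion, *Duke Math. J.* **172**, 809 (2023); arXiv:2011.04618, Theorem 1.

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, *Ann. Probab.* **25**, 71 (1997).
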